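\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{:}{}

\title{A short proof for incremental $k$-center on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruciani, Forster, Goranci, Nazari, and Skarlatos showed that a $(4+\epsilon)$-approximate $k$-center solution of a weighted graph can be maintained under edge insertions in $kn^{o(1)}$ amortized time. Their proof combines incremental shortest paths with a dynamic maximal independent set algorithm, which runs on an approximate threshold graph. We give a proof with two short lemmas that uses incremental shortest paths as its only data-structural black box. The main observation is that if the centers own disjoint balls, then an inserted edge can disturb at most two of them. Discarding those two centers is all the conflict resolution that is needed.
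\end{abstract}

\section{Introduction}

The $k$-center problem is one of the basic formulations of clustering. It asks for $k$ points of a metric space such that every point is as close as possible to one of them. A $2$-approximation can be computed in polynomial time~\cite{Gon85,HS86}, and any better ratio is NP-hard to achieve~\cite{HN79}. The dynamic version was first studied for point sets, where an update adds or removes a point and leaves all other distances alone~\cite{CCFM97,CGS18,BEF+23}.

In the shortest-path metric of a graph, distances have to be computed, and one new edge may change most of them. Cruciani, Forster, Goranci, Nazari, and Skarlatos~\cite{CFG+24} initiated the study of $k$-center in this model. They obtained $(2+\epsilon)$-approximations in the decremental and fully dynamic settings by fairly direct reductions to single-source shortest paths (SSSP). Their main technical result is a $(4+\epsilon)$-approximation in the incremental setting. Besides SSSP, it relies on dynamic maximal independent set (MIS) with polylogarithmic update time~\cite{BDH+19,CZ19}, which is a substantial theorem in its own right. Later work treats incremental $(k,z)$-clustering~\cite{CFS26} and static clustering on graphs~\cite{FNRS26}, but we know of no other proof of the incremental $k$-center result. This suggests the following question.

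\begin{center}
\emph{Is there an elementary reduction from incremental $k$-center to incremental SSSP?}
\end{center}

\subsection{Our Contribution}

We give such a reduction, and with it a new proof of~\cite[Theorem~1.2]{CFG+24}.

\begin{theorem}\label{thm:main}
Let $G$ be a weighted undirected graph undergoing edge insertions, let $k\ge1$ be an integer, and let $\epsilon\in(0,1)$ be a constant. A randomized algorithm maintains at most $k$ centers that, with high probability, form a $(4+\epsilon)$-approximate $k$-center solution after every insertion. Its total update time is $km^{1+o(1)}$, that is, $kn^{o(1)}$ amortized.
\end{theorem}

The time bound holds for every outcome of the random choices. The proof needs no dynamic MIS theorem, no threshold graphs or ruling sets, no degree-based hitting sets, and no concentration inequality.

\paragraph{Relation to earlier work.}
We keep the plan of~\cite{CFG+24}: sample $\tilde O(k)$ candidates from the uncovered vertices, sample again whenever their number halves, run SSSP from each candidate, and choose the centers among the candidates. Guessing the radius and bounding the optimum by disjoint balls go back to Hochbaum and Shmoys~\cite{HS86}. We analyze the sampling with the argument that a random sample hits all large optimal clusters, which is familiar from static clustering~\cite{Ind99,MP04,Tho05}. The counters in our implementation are those of the folklore dynamic MIS algorithm (see~\cite{AOSS18}). What we add is the rule for discarding centers, analyzed in Lemma~\ref{lem:territory}.

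\paragraph{Outline.}
Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:prelim} fixes the notation and states the SSSP theorem. Section~\ref{sec:incremental} contains the algorithm and the whole proof. Appendix~\ref{app:remarks} covers queries and variations of the model.

\section{Technical Overview}\label{sec:overview}

In this section we pretend that distances are exact. Fix a guess $R$ for the optimal radius. Insertions never increase distances, so a solution of radius $4R$ stays valid forever. It is therefore enough to find one such solution by the time the optimum has dropped to $R$.

\paragraph{Finding Few Candidates.}
The optimal clusters at that time are unknown to the algorithm, but they do not depend on its random choices. A sample of $O(k\log n)$ uncovered vertices, however early it is drawn, hits clusters that hold more than half of the uncovered vertices. So the next halving occurs by that time, and so do all later ones. This yields $\tilde O(k)$ candidates such that every vertex is within $2R$ of one of them.

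\paragraph{Choosing the Centers.}
It remains to maintain a maximal set of candidates at pairwise distance more than $2R$. With counters, adding or removing a center takes $\tilde O(k)$ time. The obvious method removes a center whenever two centers become close. Counting pairs of candidates bounds its cost only by $\tilde O(k^3)$, which can far exceed $km$. This is the step for which~\cite{CFG+24} use dynamic MIS.

We do not look for close pairs at all. The balls of radius $R$ around the centers are disjoint, and a new edge changes a ball only if it has an endpoint in it. So we discard the at most two centers whose balls contain an endpoint, and then refill greedily. The total cost is $\tilde O(km)$. The same rule works with approximate distances, provided that each center freezes its approximate ball at the moment it is chosen.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
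The graph $G=(V,E,w)$ is undirected and has $n$ vertices. As in~\cite{CFG+24}, the weights lie in $[1,W]$ with $W=\mathrm{poly}(n)$. We write $d(u,v)$ for the distance in the current graph and put $B(u,R)=\{x\in V: d(u,x)\le R\}$.

\paragraph{Dynamic Setting.}
The insertions are fixed in advance by an oblivious adversary. \emph{Step $0$} processes the initial graph, and \emph{step $t$} processes the $t$-th insertion. We let $m$ be the final number of edges and amortize over all of them, so that $m^{o(1)}=n^{o(1)}$. We assume $m=\Omega(n)$; Appendix~\ref{app:remarks} removes this assumption.

\subsection{$k$-Center on Graphs}

\begin{definition}
The \emph{radius} of a set $C\subseteq V$ is $\max_{x\in V}\min_{a\in C}d(a,x)$. The \emph{optimal radius} $R^*$ is the least radius of a set of at most $k$ vertices. Such a set is \emph{$\alpha$-approximate} if its radius is at most $\alpha R^*$.
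\end{definition}

We assume $k<n$, since otherwise $V$ is optimal. Then either $R^*=\infty$ or $1\le R^*\le nW$.

\subsection{Incremental Shortest Paths}

\begin{theorem}[{Incremental SSSP, \cite[Theorem~1]{Liu25}}]\label{thm:sssp}
Let $\lambda>1$ be a constant and let $s\in V$. There is a deterministic algorithm that, under edge insertions, explicitly maintains estimates $\delta_s(x)$ with
\[
d(s,x)\le\delta_s(x)\le\lambda\, d(s,x)\qquad\text{for all }x\in V,
\]
in total time $m^{1+o(1)}$.
\end{theorem}

Liu states this for directed graphs with integer weights; the form above follows by orienting each edge both ways and by scaling and rounding the weights. Since the estimates are explicit, the time bound also bounds the number of changes to them. By keeping the smallest value seen so far, we may assume that estimates never increase. The proof in~\cite{CFG+24} uses a randomized version of the same primitive, and that version would serve us equally well (see Appendix~\ref{app:remarks}).

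\section{Incremental $k$-Center on Graphs}\label{sec:incremental}

We first treat one guess of the radius, and then run all guesses side by side.

\subsection{Incremental $k$-Center for a Fixed Radius}

\begin{theorem}\label{thm:fixed}
Let $R>0$, and let $\lambda>1$ and $c\ge1$ be constants. There is a randomized algorithm that processes insertions until it halts, if it ever does, and has the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If it halts, it returns at most $k$ vertices of radius at most $4\lambda^2R$.
\item If $\tau$ is the first step in which $R^*\le R$, then with probability at least $1-n^{-c}$ it halts in step $\tau$ or earlier.
\item Its total running time is $km^{1+o(1)}$.
\end{enumerate}
\end{theorem}

\subsubsection{Overview of the Algorithm}

Algorithm~\ref{alg:main} keeps a growing set $S$ of \emph{candidates} and a set $C\subseteq S$ of \emph{centers}. Each candidate $s$ has its own instance of Theorem~\ref{thm:sssp}, started on the current graph when $s$ joins $S$. We say that
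\[
s\text{ \emph{covers} }x\quad\text{if}\quad\delta_s(x)\le2\lambda^2R.
\]
In particular, every candidate covers itself. The symbol $U$ always denotes the set of vertices that no candidate covers, so $U$ starts as $V$ and only shrinks. Each center $a$ has a \emph{territory} $T_a\subseteq V$, which does not change for as long as $a$ stays in $C$. Candidates are drawn in \emph{batches} of size $q=\lceil2(c+2)k\ln n\rceil$.

\begin{algorithm}[ht]
\caption{\textsc{Incremental $k$-center for a fixed radius $R$}}\label{alg:main}
$S\gets\emptyset$, \ $C\gets\emptyset$, \ $N\gets2n$, \ \textsc{Refill}() \tcp*{step 0}
\BlankLine
\Proc{\textsc{Insert}$(u,v)$}{
  remove from $C$ every center whose territory contains $u$ or $v$\;\label{ln:drop}
  insert the edge $(u,v)$ into $G$ and into the SSSP instance of every candidate\;
  \textsc{Refill}()\;
}
\BlankLine
\Proc{\textsc{Refill}$()$}{
  \While{$0<|U|\le N/2$}{
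    $N\gets|U|$\;
    draw $q$ independent uniform samples from $U$, and add them to $S$\;
  }
  \ForEach{$s\in S$}{
    \If{no center covers $s$}{
      add $s$ to $C$, with territory $T_s\gets\{x\in V:\delta_s(x)\le\lambda R\}$\;\label{ln:add}
    }
  }
  \lIf{$U=\emptyset$ and $|C|\le k$}{halt and return $C$}\label{ln:halt}
}
\end{algorithm}

\subsubsection{Analysis of the Algorithm}

The first lemma is deterministic. It will bound both the number of centers and the work spent on them.

\begin{lemma}\label{lem:territory}
The territories of the centers are always pairwise disjoint. At the end of each step, $B(a,R)\subseteq T_a$ for every center $a$.
\end{lemma}

\begin{proof}
Suppose that $s$ is added in Line~\ref{ln:add}, and that $T_s$ shares a vertex $x$ with the territory of another center $a$. Distances never increase, so $x$ is within $\lambda R$ of both $a$ and $s$. Then $\delta_a(s)\le\lambda\,d(a,s)\le2\lambda^2R$. Thus $a$ covers $s$, and $s$ would not have been added.

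The inclusion $B(a,R)\subseteq T_a$ holds when $a$ is added, because $\delta_a(x)\le\lambda\,d(a,x)$. If $a$ survives Line~\ref{ln:drop} during a later insertion, then neither endpoint of the new edge lies in $B(a,R)$. A path from $a$ therefore has length more than $R$ before it first uses that edge. So $B(a,R)$ does not change.
\end{proof}

\begin{lemma}\label{lem:sample}
At most $\log_2n+1$ batches are drawn, and hence $|S|=O(k\log^2n)$. Moreover, with probability at least $1-n^{-c}$, the algorithm halts before step $\tau$ or has $U=\emptyset$ at the end of step $\tau$.
\end{lemma}

\begin{proof}
The first batch is drawn in step $0$ and sets $N=n$. Each later batch at least halves $N$, and $N\ge1$ throughout. This gives the first claim.

Partition $V$ into at most $k$ \emph{clusters}, by assigning each vertex to a nearest center of an optimal solution at step $\tau$. At that step, any two vertices of a cluster are within distance $2R$. The partition depends only on the insertion sequence.

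Consider a batch, and let $U'$ be the value of $U$ from which it is drawn. Call a cluster \emph{large} for this batch if it contains at least $|U'|/(2k)$ vertices of $U'$. Conditioned on everything that happened earlier, the batch misses a given large cluster with probability at most $(1-\frac1{2k})^q\le n^{-c-2}$. There are at most $n$ batches and at most $n$ clusters. So with probability at least $1-n^{-c}$, every batch hits all of its large clusters. Assume this.

Now let $U'$ belong to the last batch drawn by the end of step $\tau$, so that $N=|U'|$ and $U\subseteq U'$. At that moment every large cluster contains a candidate, which covers the whole cluster. Hence $U$ lies in the remaining clusters, and $|U|\le k\cdot N/(2k)=N/2$. Since the \textbf{while} loop has terminated, $U$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
(a) When the algorithm halts, every vertex is covered by a candidate and every candidate is covered by a center. So the radius of $C$ is at most $2\lambda^2R+2\lambda^2R$.

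(b) Suppose that the algorithm reaches Line~\ref{ln:halt} in step $\tau$, and fix an optimal solution at that step. For each center $a$, the ball $B(a,R)$ contains a vertex of this solution. These balls are disjoint by Lemma~\ref{lem:territory}, so $|C|\le k$. The other halting condition, $U=\emptyset$, is supplied by Lemma~\ref{lem:sample}.

(c) The SSSP instances take $|S|\,m^{1+o(1)}$ time in total. In addition, we store the following.
\begin{itemize}[itemsep=0pt]
\item The set $U$, in an array that supports removal and sampling.
\item For each $s\in S$ and $x\in V$, the first step in which $\delta_s(x)\le\lambda R$. A territory is then represented by the step in which it was created, and membership in it is tested in constant time.
\item For each $s\in S$, the number of centers that cover $s$.
\end{itemize}
Keeping these up to date costs $O(n)$ per new candidate, $O(1)$ per change of an estimate, and $O(|S|)$ per addition or removal of a center. The scans over $C$ and $S$ cost another $O(|S|)$ per step. Since territories are disjoint, Line~\ref{ln:drop} removes at most two centers per insertion. Hence there are at most $2m$ removals and at most $2m+|S|$ additions overall. As $|S|\le n=O(m)$, the total time is $|S|\,m^{1+o(1)}$, which is $km^{1+o(1)}$ by Lemma~\ref{lem:sample}.
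\end{proof}

\subsection{Incremental $k$-Center on Graphs: Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda=1+\epsilon/16$. Run an independent copy of Algorithm~\ref{alg:main} for each $R=\lambda^i$ with $0\le i\le\lceil\log_\lambda(nW)\rceil$. Output the set returned by the halted copy with the smallest $R$, or an arbitrary vertex if no copy has halted. There are $O(\log n)$ copies. So the total time is $km^{1+o(1)}$, and with probability $1-O(n^{-c}\log n)$ every copy halts as promised in Theorem~\ref{thm:fixed}(b).

Assume this, and consider the end of any step. If $R^*=\infty$, there is nothing to prove. Otherwise some guess satisfies $R^*\le R\le\lambda R^*$, and its copy has halted. A returned set keeps its radius bound under later insertions. The output therefore has radius at most $4\lambda^2R\le4\lambda^3R^*\le(4+\epsilon)R^*$.
\end{proof}

\appendix

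\section{Queries and Variations of the Model}\label{app:remarks}

\paragraph{Queries.}
The queries of~\cite[Appendix~A]{CFG+24} ask for the centers, their radius bound, and the center assigned to a given vertex. When a copy halts, we record the bound $4\lambda^2R$ and run Dijkstra's algorithm once from its centers. This assigns to every vertex a center within that bound, and the assignment stays valid. Approximate distances to the nearest center can be maintained by one more SSSP instance, on the graph with the output set contracted to a source. It is restarted each of the $O(\log n)$ times that the output changes.

\paragraph{Very few edges.}
To drop the assumption $m=\Omega(n)$, start the algorithm only once $G$ has $n/2$ edges. Until then, $G$ has more than $n/2$ components. If $k\le n/2$, then $R^*=\infty$ and any output is optimal. If $k>n/2$, we can afford $\tilde O(n)$ time per insertion, so we recompute a $3$-approximation from scratch with a static near-linear time algorithm~\cite{Tho05,FNRS26}. For this purpose $G$ can be made connected by a spanning path of edges of weight $4nW$, which no distance of at most $3R^*$ uses when $R^*$ is finite.

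\paragraph{Randomized SSSP.}
Suppose that Theorem~\ref{thm:sssp} is replaced by an algorithm whose guarantees hold with high probability against an oblivious adversary, as in~\cite[Theorem~3.3]{CFG+24}. Each instance receives only the adversary's edges. Its source and starting step are determined before it makes any random choice. So with high probability all instances meet their guarantees, and the proof goes through. The time bound then holds with high probability.

\paragraph{Adaptive adversaries.}
Theorem~\ref{thm:main} also holds if the adversary chooses the insertions after seeing the outputs. Fix one copy, and fix the random choices of the adversary and of all other copies. The copy has no effect on the output before it halts. Until then it receives the insertions that would occur if it were absent, and these do not depend on its random choices. So Theorem~\ref{thm:fixed}(b) applies to it.

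\begin{thebibliography}{CCFM97}
\small

\bibitem[AOSS18]{AOSS18}
S.~Assadi, K.~Onak, B.~Schieber, and S.~Solomon.
Fully dynamic maximal independent set with sublinear update time.
\emph{STOC}, 2018.

\bibitem[BDH+19]{BDH+19}
S.~Behnezhad, M.~Derakhshan, M.~Hajiaghayi, C.~Stein, and M.~Sudan.
Fully dynamic maximal independent set with polylogarithmic update time.
\emph{FOCS}, 2019.

\bibitem[BEF+23]{BEF+23}
M.~Bateni, H.~Esfandiari, H.~Fichtenberger, M.~Henzinger, R.~Jayaram, V.~Mirrokni, and A.~Wiese.
Optimal fully dynamic $k$-center clustering for adaptive and oblivious adversaries.
\emph{SODA}, 2023.

\bibitem[CCFM97]{CCFM97}
M.~Charikar, C.~Chekuri, T.~Feder, and R.~Motwani.
Incremental clustering and dynamic information retrieval.
\emph{STOC}, 1997.

\bibitem[CFG+24]{CFG+24}
E.~Cruciani, S.~Forster, G.~Goranci, Y.~Nazari, and A.~Skarlatos.
Dynamic algorithms for $k$-center on graphs.
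\emph{SODA}, 2024. arXiv:2307.15557.

\bibitem[CFS26]{CFS26}
E.~Cruciani, S.~Forster, and A.~Skarlatos.
Incremental $(k,z)$-clustering on graphs.
\emph{ICALP}, 2026. arXiv:2602.08542.

\bibitem[CGS18]{CGS18}
T.-H.~H. Chan, A.~Guerquin, and M.~Sozio.
Fully dynamic $k$-center clustering.
\emph{WWW}, 2018.

\bibitem[CZ19]{CZ19}
S.~Chechik and T.~Zhang.
Fully dynamic maximal independent set in expected poly-log update time.
\emph{FOCS}, 2019.

\bibitem[FNRS26]{FNRS26}
S.~Forster, Y.~Nazari, R.~Rao~K.~N., and A.~Skarlatos.
Faster randomized and deterministic $k$-clustering on graphs.
arXiv:2607.07615, 2026.

\bibitem[Gon85]{Gon85}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoretical Computer Science} 38, 1985.

\bibitem[HN79]{HN79}
W.-L. Hsu and G.~L. Nemhauser.
Easy and hard bottleneck location problems.
\emph{Discrete Applied Mathematics} 1, 1979.

\bibitem[HS86]{HS86}
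D.~S. Hochbaum and D.~B. Shmoys.
A unified approach to approximation algorithms for bottleneck problems.
\emph{Journal of the ACM} 33, 1986.

\bibitem[Ind99]{Ind99}
P.~Indyk.
Sublinear time algorithms for metric space problems.
\emph{STOC}, 1999.

\bibitem[Liu25]{Liu25}
Y.~P. Liu.
Incremental shortest paths in almost linear time via a modified interior point method.
arXiv:2506.19207, 2025.

\bibitem[MP04]{MP04}
R.~R. Mettu and C.~G. Plaxton.
Optimal time bounds for approximate clustering.
\emph{Machine Learning} 56, 2004.

\bibitem[Tho05]{Tho05}
M.~Thorup.
Quick $k$-median, $k$-center, and facility location for sparse graphs.
\emph{SIAM Journal on Computing} 34, 2005.

\end{thebibliography}

\end{document}
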